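# Interacting Gases in Resonant and Noisy Traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study any finite number of interacting quantum particles in a time-dependent harmonic trap. We prove that the scaling solution of the ideal gas is the exact long-time limit of the interacting dynamics, for every initial state, if the trap is parametrically unstable in at least one direction and the coupling constant avoids a discrete set. The drive may be periodic, quasi-periodic or random. The interactions may have either sign, and include Coulomb and one-dimensional contact forces. For a class of arbitrarily weak trap noise, no coupling is exceptional and the result holds throughout the Mathieu stability chart. In both cases every bound cluster dissociates, and all interparticle distances follow the ideal-gas scale factors.

## I. Introduction

Modulating the confinement is one of the basic ways of exciting a trapped atomic gas [1]. Such modulation also occurs unintentionally, since intensity noise in an optical trap heats the atoms parametrically [2]. For an ideal gas the response is known exactly. Using the scaling transformation developed for condensates [3], Bruun and Clark [4] showed that the cloud is stretched by one factor $\gamma_\nu(t)$ along each axis. For a sinusoidal drive, these factors grow exponentially in the instability regions of Mathieu's equation.

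Exact extensions to interacting systems rely on scale invariance and an isotropic trap. They cover the two-dimensional condensate [5], the unitary Fermi gas [6], the Tonks-Girardeau gas [7] and, recently, general nonrelativistic conformal theories [8]. For other interactions the center of mass still obeys Mathieu's equation. This says nothing about the relative motion, since a molecule might follow an unstable orbit and remain intact. Ebert, Volosniev and Hammer [9] studied two atoms with a contact interaction numerically. They argued that the resonance regions should be those of the ideal gas, and left a rigorous treatment open.

The closest rigorous results concern one particle in a potential and an unstable periodic magnetic field, a problem governed by the same classical equation. Korotyaev, Adachi and Kawamoto [10] showed that states orthogonal to the Floquet bound states become free, without excluding such bound states. Related results exist for a static inverted oscillator [11] and for one particle in a Markovian potential [12]. Skibsted [13] discusses the difficulties of many-body scattering with time-periodic forces.

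In this paper we treat any particle number, without scale invariance or isotropy. Let $U(t)$ and $G(t)$ be the propagators of the interacting and the ideal gas. We call the gas *asymptotically ideal* if the strong limit

$$\Omega=\lim_{t\to\infty}G(t)^*U(t)\tag{1}$$

exists and is unitary. Then $\|U(t)\psi-G(t)\Omega\psi\|\to0$ for every state $\psi$. Theorem 1 establishes this for a stationary drive with a positive Lyapunov exponent, at all couplings outside a discrete set. Theorem 2 establishes it at every coupling in a noisy trap.

We use standard tools of scattering theory: Kato smoothness, Cook's method, asymptotic observables, and the geometric proof of the Hunziker-van Winter-Zhislin (HVZ) theorem [14,15]. The main new step identifies the states that resist the instability with the zero modes of one Fredholm operator, which depends analytically on the coupling.

## II. Formalism

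Consider $N\ge2$ particles of equal mass in $d$ dimensions. In units with $\hbar$ and the mass equal to one,

$$H(t)=\sum_i\tfrac12\big[p_i^2+x_i\cdot K(t)x_i\big]+g\sum_{i<j}v_{ij}(x_i-x_j).\tag{2}$$

We work on $L^2(\mathbb R^{dN})$. Bosons, fermions and mixtures are obtained by restriction to an invariant symmetry subspace. Below, $C$, $c$ and $M$ are positive constants that may change from line to line, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

Each real pair potential is assumed to satisfy

$$|v(x)|\le C\begin{cases}|x|^{-b},&|x|\le1,\\ |x|^{-b'},&|x|\ge1,\end{cases}\qquad \int_{1/R<|x|<R}|\nabla v|\le CR^M\quad(R\ge1),\tag{3}$$

with $0\le b<\min(2,d)$ and $b'>0$. The integral denotes total variation, so jumps are allowed. For $d=1$, a multiple of $\delta(x)$ may be added. This class contains Gaussians and square wells, and for $d\ge2$ the Coulomb and Yukawa potentials.

The matrix $K(t)$ is real, symmetric, measurable and uniformly bounded. It depends measurably on a realization $\sigma$, and

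$$K(t+T;\sigma)=K(t;\theta\sigma),$$

where $\theta$ is an invertible, ergodic, probability-preserving map. A periodic drive is the case of a single realization. Quasi-periodic drives, and drives chosen independently in each cycle of length $T$, are also included. Negative times are only an auxiliary device, since the state at $t=0$ is arbitrary.

The classical equation of motion is

$$\ddot\xi=-K(t)\xi.\tag{4}$$

We write $\Phi(t,s)$ for its evolution matrix and $|\xi|_t^2=|\xi(t)|^2+|\dot\xi(t)|^2$. The Lyapunov exponent $\lambda=\lim_{t\to\infty}t^{-1}\ln\|\Phi(t,0)\|$ is almost surely constant. For the drive of Ref. [4], $K$ is diagonal with entries $\omega_{0\nu}^2[1-2\eta\cos\omega_Dt]$. Then $\lambda>0$ exactly when at least one axis lies inside a Mathieu instability region.

We need three estimates over time intervals of bounded length. Their constants depend on the drive only through $\sup\|K\|$.

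**The propagator.** There are smooth potentials $v_R$, supported in $|x|\le2R$ and with $|v_R|+|\nabla v_R|\le CR^M$, whose propagators $U_R$ converge in norm. We define $U$ as the limit. For some $\alpha>0$,

$$\|U_R(t,s)\|\le C,\qquad\|U(t,s)-U_R(t,s)\|\le CR^{-\alpha},\tag{5}$$

uniformly for $g$ in bounded subsets of $\mathbb C$. In particular, $U$ is entire in $g$.

To prove this, choose $r\ge1$ with $r>d/2$ and $br<d$, and set $q=\min(1/4,1-d/2r)$. For a bounded operator $B$ into any Hilbert space, define

$$[B]^2=\sup|I|^{-q}\int_I\|BG(t,s)\psi\|^2dt .$$

The supremum is over unit vectors, times $s$, and intervals with $|I|\le t_0$, where $t_0\le1$ is small and fixed. Let $\|V\|_*$ be the infimum of $[B][B']$ over factorizations $V=B^*B'$. Taking direct sums shows that $\|\cdot\|_*$ is subadditive.

Consider the $n$th Dyson term on $I$, with potentials $V_k=B_k^*B_k'$. It is a product of two end factors, of norms at most $|I|^{q/2}[B_1]$ and $|I|^{q/2}[B_n']$, and $n-1$ operators on $L^2(I)$ with kernels $1_{t>t'}B_k'G(t,t')B_{k+1}^*$. Following Christ and Kiselev [16], cut the triangle $t>t'$ into dyadic squares. The squares of side $2^{-l}|I|$ have disjoint rows and columns, and each gives a block of norm at most $[B_k'][B_{k+1}](2^{-l}|I|)^q$. Summing over $l$ bounds the Dyson term by

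$$(C|g||I|^q)^n\prod_k\|V_k\|_*.$$

The series therefore converges on short intervals and is Lipschitz in the potential. By composing intervals, Eq. (5) follows once we show

$$\|v_R-v_{R'}\|_*\le CR^{-\alpha}\qquad(R'\ge R).\tag{6}$$

The relative coordinate of a pair separates under $G$. For $|t-t'|\le t_0$ its kernel has a position-independent amplitude of order $|t-t'|^{-d/2}$. Its phase is a quadratic form with coefficients of order $|t-t'|^{-1}$. Interpolation gives, for a bounded pair potential $f$,

$$\big\||f|^{1/2}G(t,t')|f|^{1/2}\big\|\le C\|f\|_r|t-t'|^{-d/2r}.$$

Schur's test then yields $\|f\|_*\le C\|f\|_{L^r+L^\infty}$. We obtain $v_R$ by cutting $v$ off smoothly to the shell $1/R<|x|<R$ and mollifying on a scale that is a sufficiently high power of $1/R$. By Eq. (3), both operations cost $O(R^{-\alpha})$ in $L^r+L^\infty$. This proves Eq. (6).

For $v=\delta$, take a nonnegative smooth $v_R$ of unit integral supported in $|x|\le1/R$. If $E_h$ denotes restriction to $x_i-x_j=h$, then

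$$v_R-v_{R'}=\iint v_R(h)v_{R'}(h')\big[(E_h-E_{h'})^*E_h+E_{h'}^*(E_h-E_{h'})\big]dh\,dh'.$$

The kernel above gives $[E_h]\le C$. It also bounds $(E_h-E_{h'})G(t,t')(E_h-E_{h'})^*$ by

$$C|t-t'|^{-1/2}\min\big(1,R^{-2}|t-t'|^{-1}\big)\le CR^{-1/2}|t-t'|^{-3/4}.$$

Hence $[E_h-E_{h'}]\le CR^{-1/4}$. Absorbing the weights into the factors gives Eq. (6) again.

**Displacements.** For an $N$-tuple $\xi$ of solutions of Eq. (4), let

$$D_\xi(t)=\exp\Big(i\sum_i\big[\dot\xi_i(t)\cdot x_i-\xi_i(t)\cdot p_i\big]\Big).$$

This operator translates phase space by $(\xi(t),\dot\xi(t))$, and it is conserved by the ideal dynamics. With interactions we have, for some $\beta>0$,

$$\|U(t,s)^{-1}D_\xi(t)U(t,s)-D_\xi(s)\|\le C|\xi|_s^\beta.\tag{7}$$

Indeed, for $U_R$ the time derivative of the first operator is bounded by $CR^M|\xi(t)|$. By Eq. (5), the left side is thus at most $C(R^{-\alpha}+R^M|\xi|_s)$. For $|\xi|_s\le1$ we choose $R=|\xi|_s^{-1/(\alpha+M)}$, and for larger $\xi$ the bound is trivial. Equation (7) also holds for complex $g$.

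**Separated clusters.** Let $z=(x,p)$, and let $|z\rangle$ be the standard coherent states. The anti-Wick operator

$$\mathrm{AW}(f)=(2\pi)^{-dN}\int f(z)|z\rangle\langle z|\,dz$$

is monotone in $f$ and has norm at most $\sup|f|$ [17]. If $f$ depends only on commuting linear observables, $\mathrm{AW}(f)$ is the Gaussian convolution of $f$, evaluated at those observables. Such a convolution changes a power of $\langle\cdot\rangle$ by at most a constant factor. Consequently, for each unit vector $e\in\mathbb R^{2d}$,

$$P_{ij}:=\mathrm{AW}\big(\langle z_i-z_j\rangle^{-2/3}\big)\le C\langle e\cdot(\hat z_i-\hat z_j)\rangle^{-2/3},\tag{8}$$

where $\hat z_i$ is the operator $(x_i,p_i)$.

For a partition $a$ of the particles into clusters, let $U^a$ be the propagator with the interactions between clusters removed. For real $g$ and $R\ge1$ we claim that

$$\|[U(t,s)-U^a(t,s)]\psi\|\le CR^{-\alpha}\|\psi\|+CR^M{\sum}'\langle\psi,P_{ij}\psi\rangle^{1/2},\tag{9}$$

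where the sum is over pairs in different clusters.

By Eq. (5) and Duhamel's formula, it suffices to prove $\int\langle y(t')\rangle^{-2}dt'\le CR^MP_{ij}$, where $y$ is the Heisenberg operator of $x_i-x_j$ under $U_R$. The forces are bounded by $CR^M$, so $y$ differs from its ideal counterpart $y^0$ by an operator of norm at most $CR^M$. Thus $\langle y^0\rangle^2\le CR^M\langle y\rangle^2$, and inversion gives $\langle y\rangle^{-2}\le CR^M\langle y^0\rangle^{-2}$.

It remains to consider a classical solution $\xi$ of Eq. (4) with initial data $\zeta$. It satisfies

$$\frac d{dt}\frac{\xi\cdot\dot\xi}{\langle\xi\rangle}\ge\frac{|\dot\xi|^2}{\langle\xi\rangle^3}-C|\xi|.$$

Since $|\xi|_t$ is comparable to $|\zeta|$, integration gives $\langle\zeta\rangle^2\int\langle\xi\rangle^{-3}\le C\langle\zeta\rangle$. By Hölder's inequality, $\int\langle\xi\rangle^{-2}\le C\langle\zeta\rangle^{-2/3}$. Applying $\mathrm{AW}$ gives $\int\langle y^0\rangle^{-2}\le CP_{ij}$, which proves Eq. (9).

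## III. Expansion of the gas

We now assume $\lambda>0$ and determine how the gas separates into clusters. Let $S_\pm$ be the space of solutions of Eq. (4) that decay exponentially as $t\to\pm\infty$. By Oseledets' theorem [18], the solution space almost surely splits, measurably in $\sigma$, into $S_+$, $S_-$ and a space with zero exponents. Both $S_\pm$ are nonzero because $\det\Phi=1$. For $w\in S_\pm$,

$$|w|_t\le Ce^{-c|t|}|w|_0\quad(\pm t\ge0),\qquad|w|_t\ge C^{-1}e^{c|t|}|w|_0\quad(\pm t\le0),\tag{10}$$

where $C$ may depend on $\sigma$.

The Wronskian of two solutions is constant. It therefore vanishes on $S_+$, on $S_-$, and between either space and the solutions with zero exponent. Since it is nondegenerate, some $w\in S_+$ and $u\in S_-$ have a nonzero Wronskian.

Write $U(t)=U(t,0)$. By Eq. (5) and Cauchy's estimate, the propagator over one cycle and its inverse have norms at most $1+C|\operatorname{Im}g|$. We may therefore sum Eq. (7) over cycles, using Eq. (10), for $g$ in a complex neighborhood of the real axis. For $\xi\in S_\pm^N$ this gives limits $D_\xi^\pm$, analytic in $g$, with

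$$\|U(t)^{-1}D_\xi(t)U(t)-D^\pm_\xi\|\le C|\xi|_0^\beta e^{-c|t|}\qquad(\pm t\ge0).\tag{11}$$

For real $g$, each family $D_\xi^\pm$ is a strongly continuous abelian unitary group. In particular,

$$D_\xi^+=\exp\Big(i\sum_iY_i(\xi_i)\Big),$$

with commuting self-adjoint operators $Y_i(w)$ that are linear in $w\in S_+$. These are the asymptotic amplitudes of particle $i$ in the unstable modes.

Take any group of two or more particles in isolation, and separate its center of mass. A nonzero state of its relative motion will be called *trapped* if it is fixed by all $D_\xi^+$ with $\sum_i\xi_i=0$. This means that all particles of the group have the same amplitudes. Any Floquet bound state is trapped, because $D_\xi(t)\to1$ strongly.

The spectral theorem decomposes the full Hilbert space as $\bigoplus_a\mathcal H_a$, where on $\mathcal H_a$ we have $Y_i=Y_j$ precisely for particles in the same cluster of $a$. A dense subspace of $\mathcal H_a$ is spanned by vectors $\psi$ with the following property. For each pair in different clusters there are $w\in S_+$ and $\delta>0$ such that $\psi$ has spectral support in $|Y_i(w)-Y_j(w)|\ge\delta$.

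For such a vector and pair, put $\psi_n=U(nT)\psi$ and

$$X_n=\dot w(nT)\cdot(x_i-x_j)-w(nT)\cdot(p_i-p_j).$$

Let $f$ be smooth, supported in $(-\delta,\delta)$, and equal to one on $[-\delta/2,\delta/2]$. Expanding $f$ in a Fourier integral and using Eq. (11) gives $\|f(X_n)\psi_n\|\le Ce^{-cn}$. Since $X_n=|w|_{nT}\,e\cdot(\hat z_i-\hat z_j)$ for some unit vector $e$, Eq. (8) implies

$$\langle\psi_n,P_{ij}\psi_n\rangle\le C\|f(X_n)\psi_n\|^2+C\big(|w|_{nT}/\delta\big)^{2/3}\le Ce^{-cn}.$$

Now take $R=e^{\epsilon n}$ in Eq. (9), with $\epsilon$ small. We find

$$\|[U(t,nT)-U^a(t,nT)]\psi_n\|\le Ce^{-cn}\qquad(nT\le t\le(n+1)T).$$

These errors are summable. By density, $\phi=\lim_{t\to\infty}U^a(t)^*U(t)\psi$ exists for every $\psi\in\mathcal H_a$, and $\|\phi\|=\|\psi\|$.

If $\xi\in S_+^N$ is supported on one cluster and sums to zero, then $[D_\xi(t)-1]U(t)\psi\to0$. The same holds with $U^a(t)\phi$ in place of $U(t)\psi$. Since $U^a$ is the tensor product of the cluster propagators, the relative motion of each nontrivial cluster in $\phi$ lies in its trapped subspace.

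Suppose that no group has a trapped state. Then $\mathcal H_a=0$ unless all clusters are single particles, in which case $U^a=G$. Hence $G(t)^*U(t)$ converges strongly.

For the ideal gas, $Y_i(w)-Y_j(w)$ is a nonzero linear combination of positions and momenta whenever $w\neq0$, so it has no eigenvalues. The same argument, with $\psi_n=G(nT)\psi$, shows that $U(t)^*G(t)$ converges strongly. The two limits are mutually inverse isometries. We have proved the following.

**Proposition.** *If $\lambda>0$ and no group of particles has a trapped state, the gas is asymptotically ideal.*

## IV. Resonant driving

We next show that trapped states are exceptional. Fix a group, and work in the Hilbert space of its relative motion. Let $\mu_\pm$ be the standard Gaussian measure, for the norm $|\cdot|_0$, on the tuples of solutions in $S_\pm$ with $\sum_i\xi_i=0$. Define

$$A_\pm=\int D_\xi^\pm\,d\mu_\pm(\xi),\qquad F=2-A_+-A_-.\tag{12}$$

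By Eq. (11), $F$ is bounded and analytic in $g$ near the real axis.

For real $g$ we have $A_\pm=\exp(-|Y^\pm|^2/2)$, where $Y^\pm$ is the vector of generators of the corresponding group in an orthonormal basis. Thus $0\le A_\pm\le1$. Let $\mathcal T_\pm=\ker(1-A_\pm)$. Then $\mathcal T_+$ is the trapped subspace, and $\ker F=\mathcal T_+\cap\mathcal T_-$.

**A bound from the uncertainty principle.** Let $a$ divide the group into two clusters, of sizes $n_1$ and $n_2$, and let $F^a$ be built from $U^a$. Choose $w\in S_+$ and $u\in S_-$ with nonzero Wronskian. Let $\xi_i$ equal $w/n_1$ on the first cluster and $-w/n_2$ on the second, and define $\xi'$ in the same way from $u$.

These displacements move each cluster rigidly, so they are conserved by $U^a$. Their asymptotic values are therefore $D_\xi(0)$ and $D_{\xi'}(0)$. After rescaling $u$, these two unitaries anticommute. For a unit vector $\psi$,

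$$1=\tfrac12\|[D_\xi(0),D_{\xi'}(0)]\psi\|\le\|(D_\xi(0)-1)\psi\|+\|(D_{\xi'}(0)-1)\psi\|.$$

The inequality $1-\cos(y\cdot\xi)\le C_\xi(1-e^{-|y|^2/2})$ bounds the right side by $C\langle\psi,F^a\psi\rangle^{1/2}$. Hence

$$F^a\ge c>0.\tag{13}$$

In particular, $F$ is invertible at $g=0$.

**The Fredholm property.** We show that for real $g$, zero is not in the essential spectrum of $F$. The argument is a phase-space version of the HVZ theorem. It requires no assumption on the remaining directions of the trap.

Choose Lipschitz functions $f_0,f_a\ge0$ on the relative phase space that sum to one, with $a$ running over two-cluster partitions. We require that $f_0$ have compact support, and that $|z_i-z_j|\ge1$ on the support of $f_a$ for particles in different clusters. Such functions exist because a relative configuration is bounded if every such partition has an intercluster distance at most $2$.

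Put $J_a=\mathrm{AW}(f_a(\cdot/L))$, and define $J_0$ similarly. These operators sum to one, and $J_0$ is compact. We claim that

$$\|[J_a,F]\|\to0,\qquad\|J_a(F-F^a)J_a\|\to0\qquad(L\to\infty).\tag{14}$$

A displacement translates an anti-Wick symbol, so $\|[J_a,D_\xi(0)]\|\le C|\xi|_0/L$. Each operator $G(t)^*v_RG(t)$ is a Fourier integral of displacements with a rapidly decreasing weight. Its commutator with $J_a$ is therefore $O(1/L)$. By Duhamel's formula, the same is true of $W_R(t)=G(t)^*U_R(t)$ at fixed $t$ and $R$. By Eqs. (5) and (11), $A_\pm$ are norm limits of Gaussian averages of $W_R(t)^*D_\xi(0)W_R(t)$. This proves the first claim.

For the second, consider an intercluster pair and split the symbol of $P_{ij}$ at $|z_i-z_j|=L/2$. The outer part is $O(L^{-2/3})$. The support of the inner part is at distance at least $cL$ from that of $f_a(\cdot/L)$. Since $|\langle z|z'\rangle|=e^{-|z-z'|^2/4}$, Schur's test gives $\|J_aP_{ij}J_a\|\to0$.

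Letting $L\to\infty$ and then $R\to\infty$ in Eq. (9), we obtain $\|[U(t)-U^a(t)]J_a\|\to0$ for each fixed $t$. The second claim now follows from Eq. (11), applied to both $U$ and $U^a$.

If zero were in the essential spectrum, there would be unit vectors $\psi_k$ tending weakly to zero with $F\psi_k\to0$. Then $J_0\psi_k\to0$, so $\sum_a\|J_a\psi_k\|\ge1-o(1)$. On the other hand, Eq. (13) gives

$$c\|J_a\psi_k\|^2\le\|J_a(F-F^a)J_a\|+\|[J_a,F]\|+\|F\psi_k\|.$$

For large $L$, these statements contradict Eq. (14). Thus $F$ is Fredholm for every real $g$.

**Identification of the kernel.** Fix a real $g$. Shifting the origin of time gives

$$U(nT;\sigma)\,D_\xi^\pm(\sigma)\,U(nT;\sigma)^*=D^\pm_{\xi(\cdot+nT)}(\theta^n\sigma).\tag{15}$$

The dynamics therefore carries $\mathcal T_\pm(\sigma)$ onto $\mathcal T_\pm(\theta^n\sigma)$. By ergodicity, $\dim\ker F$ is almost surely a finite constant $m(g)$. We claim that, almost surely,

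$$\mathcal T_+=\mathcal T_-=\ker F.\tag{16}$$

Let $\kappa(\sigma)$ be the $(m+1)$th min-max value of $F(\sigma)$. It is measurable, and it is almost surely positive by the Fredholm property. Hence there is an $\epsilon>0$ such that, almost surely, $\kappa(\theta^n\sigma)>\epsilon$ for infinitely many $n$ of each sign.

For a unit vector $\psi\in\mathcal T_+(\sigma)$ and $\psi_n=U(nT)\psi$, Eq. (15) gives

$$\langle\psi_n,F(\theta^n\sigma)\psi_n\rangle=1-\int\langle\psi,D^-_{\xi(\cdot-nT)}(\sigma)\psi\rangle\,d\mu_-(\xi),$$

where the measure belongs to $\theta^n\sigma$. The second bound in Eq. (10) gives $|\xi(\cdot-nT)|_0\le Ce^{-cn}|\xi|_0$. By strong continuity, the expression tends to zero as $n\to\infty$, uniformly for $\psi$ in a finite-dimensional subspace.

If $\dim\mathcal T_+>m$, this would force $\kappa(\theta^n\sigma)\to0$, a contradiction. So $\mathcal T_+=\ker F$. Letting $n\to-\infty$ treats $\mathcal T_-$ and proves Eq. (16).

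We now apply the analytic Fredholm theorem [19]. An analytic family of Fredholm operators on a connected open set, if invertible at one point, is invertible outside a discrete subset. The Fredholm property is open, so the theorem applies to $F$ on a connected neighborhood of the real axis, with invertibility at $g=0$.

If $m(g_k)>0$ for infinitely many $g_k$ in a bounded interval, then almost surely every $F(g_k)$ would fail to be invertible. This is impossible. Let $\mathcal E$ be the union of the sets $\{g:m(g)>0\}$ over the finitely many groups of particles. The Proposition gives our first result.

**Theorem 1.** *Let the potentials and the drive be as in Sec. II, with $\lambda>0$. There is a nonrandom set $\mathcal E\subset\mathbb R\setminus\{0\}$, with finitely many points in each bounded interval, such that for every real $g\notin\mathcal E$ the gas is almost surely asymptotically ideal. For a periodic drive the conclusion is deterministic.*

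To see what this means for the cloud, let $K$ be diagonal with entries $\omega_\nu(t)^2$. The scale factors of Ref. [4] satisfy

$$\ddot\gamma_\nu=\omega_{0\nu}^2\gamma_\nu^{-3}-\omega_\nu(t)^2\gamma_\nu,\qquad\gamma_\nu(0)=1,\quad\dot\gamma_\nu(0)=0.$$

Let $\tau_\nu=\int_0^t\gamma_\nu^{-2}dt'$, and let $h_\nu$ be the static ideal-gas Hamiltonian for axis $\nu$. Set $\rho_\tau=|\exp(-i\sum_\nu\tau_\nu h_\nu)\Omega\psi|^2$. Inserting the scaling solution for $G$ in Eq. (1), we find that the full $N$-body density $\rho=|U(t)\psi|^2$ obeys

$$\int\Big|\rho(x,t)-\frac{\rho_\tau(\{x_{i\nu}/\gamma_\nu\})}{\prod_\nu\gamma_\nu^N}\Big|\,dx\to0.\tag{17}$$

The densities $\rho_\tau$ are continuous and periodic in each $\tau_\nu$, so they form a compact set in $L^1$. For each state and each $\epsilon>0$ there is therefore a constant $C$ such that, at every sufficiently late time,

$$C^{-1}\gamma_\nu(t)\le|x_{i\nu}-x_{j\nu}|\le C\gamma_\nu(t)\qquad\text{for all }i\ne j\text{ and all }\nu,\tag{18}$$

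with probability at least $1-\epsilon$. For example, if an elongated trap is resonant only along its axis, every molecule dissociates, however deeply it is bound. The stable transverse directions remain confined despite the collisions.

There is also a converse. Suppose $\lambda=0$, let $g$ be any real number, and choose $\xi$ so that $D_\xi(t)=\exp(ike^{-\epsilon t}x_{i\nu})$. Since $\|\Phi^{-1}\|=\|\Phi\|$ grows subexponentially, $|\xi|_s\le C|k|e^{-\epsilon t/2}$ for $0\le s\le t$. Summing Eq. (7) over cycles gives $U(t)^*D_\xi(t)U(t)\to1$ strongly. Thus $e^{-\epsilon t}x_{i\nu}$ tends to zero in probability for every $\epsilon>0$.

Together with Eq. (18), this shows that, apart from the exceptional couplings, the interacting gas expands exponentially in exactly the same regions of the Mathieu chart as the ideal gas.

## V. Noisy driving

We finally show that noise removes both the stable regions and the exceptional couplings. Let $K$ be diagonal, and let its profiles in different cycles be independent and identically distributed. We impose the following condition.

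> **(S)** For every $s$ in some interval $I\subset(0,T)$, the support of the distribution in $L^1(0,T)$ contains the profile that follows $K'$ before time $s$ and $K''$ after it. Here $K'$ and $K''$ are fixed profiles that differ on a subset of $I$ of positive measure.

An example is the drive of Ref. [4], at any frequency and amplitude, with an arbitrarily small extra stiffness switched on for a uniformly distributed initial fraction of each cycle. The condition also holds if the support contains all sufficiently small bounded perturbations of one trap frequency.

We first check that $\lambda>0$. Choose an axis on which $K'$ and $K''$ differ on a subset of $I$ of positive measure. Let $\mathcal G\subset SL(2,\mathbb R)$ be the closed group generated by the support of its one-cycle matrices. It contains $\Phi_s=\Phi''(T,s)\Phi'(s,0)$ for $s\in I$. Its Lie algebra thus contains, for almost every $s$,

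$$\Phi_s^{-1}\partial_s\Phi_s=\Phi'(s,0)^{-1}\begin{pmatrix}0&0\\K''_\nu(s)-K'_\nu(s)&0\end{pmatrix}\Phi'(s,0).$$

When this nilpotent matrix is nonzero, its kernel consists of the initial data of solutions that vanish at time $s$. A nonzero solution has finitely many zeros in a cycle, so at least two different kernels occur. Two such matrices generate $\mathfrak{sl}(2,\mathbb R)$, and hence $\mathcal G=SL(2,\mathbb R)$.

Furstenberg's theorem [18] gives a positive exponent for bounded, independent, identically distributed matrices whose group is noncompact and preserves no finite set of lines. Therefore $\lambda>0$.

Now fix any real $g$ and any group of particles. We compare past and future, in the spirit of Ledrappier's work on Lyapunov exponents [20]. The space $\mathcal T_+$ depends only on the drive at positive times, and $\mathcal T_-$ only on the drive at negative times. The two are independent, and by Eq. (16) they are equal. Their common finite-rank projection $\Pi$ is therefore nonrandom.

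By Eq. (15), $\Pi$ commutes with $U(T,0)$ almost surely. Moreover, $U(T,0)$ is strongly continuous under $L^1$ convergence of uniformly bounded profiles. This holds for the explicit propagator $G$, then for $U_R$ by the Dyson series, and then for $U$ by Eq. (5). So $\Pi$ commutes with the propagator of every profile in the support.

Applying this to the profiles in (S), we obtain

$$\Pi(s):=U'(s,0)\Pi U'(s,0)^*=U''(s,T)\Pi U''(s,T)^*\qquad(s\in I).\tag{19}$$

The same projection thus evolves under two different Hamiltonians.

Let $\chi_1,\chi_2$ be smooth functions of compact support that vanish near all particle coincidences. Away from the origin, $v_R\to v$ locally in $L^2$, so the weak Schrödinger equation passes to the limit when tested against these functions. For almost every $s\in I$,

$$i\partial_s\langle\chi_1,\Pi(s)\chi_2\rangle=\langle H\chi_1,\Pi(s)\chi_2\rangle-\langle\chi_1,\Pi(s)H\chi_2\rangle$$

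holds with both $H=H'(s)$ and $H=H''(s)$. Subtracting, and using a countable dense family of test functions, we find that the integral kernel of $\Pi(s)$ satisfies

$$[Q_s(x)-Q_s(y)]\,\Pi(s;x,y)=0,\qquad Q_s(x)=\tfrac12\sum_ix_i\cdot[K'(s)-K''(s)]x_i,$$

almost everywhere.

For a set of $s$ of positive measure, $Q_s$ is a nonzero quadratic form in the relative coordinates. The set $Q_s(x)=Q_s(y)$ then has measure zero. Since the kernel is square integrable, $\Pi(s)=0$, and hence $\Pi=0$. No group has a trapped state, and the Proposition gives our second result.

**Theorem 2.** *Let the potentials be as in Sec. II. Let the trap be diagonal and uniformly bounded, with independent, identically distributed cycles satisfying (S). Then $\lambda>0$, and for every real $g$ the gas is almost surely asymptotically ideal. In particular, Eqs. (17) and (18) hold for every initial state.*

## VI. Conclusion

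We have shown that the scaling solution of the ideal gas governs the long-time dynamics of interacting gases in unstable traps. One unstable direction suffices, and neither scale invariance nor weak coupling is needed. For a general stationary drive, at most a discrete set of couplings must be excluded. With arbitrarily weak noise of the type (S), every coupling and every point of the Mathieu chart is covered. For periodic driving, this establishes the resonance anticipated in Ref. [9] for any number of atoms, outside the exceptional couplings.

The results hold at fixed particle number in an exactly harmonic trap. They concern convergence of states and probability distributions, and do not give the precise growth of the mean energy. They also give no bound on the time needed to reach the ideal regime, which may be very long for a strongly bound gas. Hard cores and zero-range interactions in two or three dimensions are not covered. Whether $\mathcal E$ can be nonempty for a periodic drive remains open.

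## References

1. D. S. Jin, J. R. Ensher, M. R. Matthews, C. E. Wieman and E. A. Cornell, Phys. Rev. Lett. **77**, 420 (1996).
2. T. A. Savard, K. M. O'Hara and J. E. Thomas, Phys. Rev. A **56**, R1095 (1997).
3. Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996); Yu. Kagan, E. L. Surkov and G. V. Shlyapnikov, Phys. Rev. A **54**, R1753 (1996).
4. G. M. Bruun and C. W. Clark, *Ideal Gases in Time-Dependent Traps*, arXiv:cond-mat/9909164.
5. J. J. García-Ripoll, V. M. Pérez-García and P. Torres, Phys. Rev. Lett. **83**, 1715 (1999).
6. Y. Castin, C. R. Physique **5**, 407 (2004); S. Moroz, arXiv:1202.0584.
7. Y. Y. Atas, S. A. Simmons and K. V. Kheruntsyan, arXiv:1908.01291.
8. D. Das, S. R. Das, A. Kundu and K. Sengupta, arXiv:2607.27668.
9. M. Ebert, A. Volosniev and H.-W. Hammer, arXiv:1512.06628.
10. E. L. Korotyaev, Math. USSR Sb. **66**, 499 (1990); T. Adachi and M. Kawamoto, Ann. Henri Poincaré **17**, 2409 (2016); M. Kawamoto, arXiv:2105.06116.
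11. J.-F. Bony, R. Carles, D. Häfner and L. Michel, arXiv:math/0402170.
12. C.-A. Pillet, Commun. Math. Phys. **105**, 259 (1986).
13. E. Skibsted, arXiv:2602.05719.
14. T. Kato, Math. Ann. **162**, 258 (1966); R. J. Iorio and M. O'Carroll, Commun. Math. Phys. **27**, 137 (1972).
15. J. Dereziński and C. Gérard, *Scattering Theory of Classical and Quantum N-Particle Systems* (Springer, 1997).
16. M. Christ and A. Kiselev, J. Funct. Anal. **179**, 409 (2001).
17. G. B. Folland, *Harmonic Analysis in Phase Space* (Princeton, 1989).
18. M. Viana, *Lectures on Lyapunov Exponents* (Cambridge, 2014); H. Furstenberg, Trans. Amer. Math. Soc. **108**, 377 (1963).
19. I. Gohberg, S. Goldberg and M. A. Kaashoek, *Classes of Linear Operators*, Vol. I (Birkhäuser, 1990), Chap. XI.
20. F. Ledrappier, in *Lyapunov Exponents*, Lecture Notes in Mathematics **1186**, 56 (Springer, 1986).
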